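\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{fact}[subsection]{Fact}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}

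\title{Kummer Theory for Path Torsors on Hyperbolic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a curve of genus $g\geq4$ over a number field, with generic $p$-adic monodromy and non-zero Ceresa class. We prove that the unipotent path torsors of finitely many points of $X$, no two differing by torsion, are Galois-theoretically independent beyond an explicit depth, whatever linear relations the points satisfy in the Jacobian. The same holds for points of Kim's Selmer variety. For every genus $g\geq2$ we also give a criterion for Galois to act transitively on pro-$p$ paths.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically connected curve of genus $g\geq2$ over a number field $K$, with Jacobian $J$ and a base point $x_0\in X(K)$. Fix a prime $p$ and let $U$ be the $\bQ_p$-pro-unipotent \'etale fundamental group of $(X_{\overline K},x_0)$. The Chabauty--Kim method \cite{kim09} records a point $x\in X(K)$ by its torsor of paths from $x_0$, which is a class in $\HH^1(G_K;U)$. One expects the $p$-adic periods of these torsors to satisfy only those algebraic relations that are imposed by Galois theory, and this is a main reason for believing Kim's Conjecture \cite{nabsd} that the method cuts out exactly $X(K)$. It is therefore natural to ask which relations Galois theory does impose. In depth one the answer is classical Kummer theory \cite{ribet}: the relations among the torsors are the linear relations among the points. In this paper we answer the question in all depths, up to a finite-dimensional ambiguity, for curves satisfying two genericity conditions.

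Write $U=U^1\supseteq U^2\supseteq\cdots$ for the lower central series, and put $U_n=U/U^{n+1}$, $V_k=U^k/U^{k+1}$ and $V=V_1$. We say that $X$ has \emph{generic monodromy at $p$} if the image of $G_K$ in $\GSp(V)$ is open. The $p$-adic \emph{Ceresa class} $\nu$ is recalled in \S\ref{sec:one}.

Let $c_1,\dots,c_N\colon G_K\to U(\bQ_p)$ be continuous cocycles, let $c_0$ be the trivial cocycle, and let $\bar c_i\in\HH^1(G_K;V)$ be the abelianised classes. On the kernel of $G_K\to\Aut(U_n)$, the tuple $(c_1,\dots,c_N)$ induces a homomorphism to $U_n(\bQ_p)^N$. Its image is a compact $p$-adic Lie group
\[
\cK_n\subseteq U_n(\bQ_p)^N\,,
\]
which we call the \emph{Kummer group}. Finally, let $h(k)$ be the dimension of the space of functions $i\mapsto f(\bar c_i)$ on $\{0,\dots,N\}$, where $f$ runs over polynomials of degree at most $k$ on the span of the $\bar c_i$.

\begin{theorem}\label{thm:main}
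Suppose that $g\geq4$, that $X$ has generic monodromy at $p$, and that $\nu\neq0$. Then for all $n\geq2$ we have
\[
\dim\cK_n\geq\sum_{k=2}^n\bigl(h(k)-1\bigr)\dim V_k\,.
\]
If $2\leq m\leq n$ and $h(m)=N+1$, then $\cK_n$ contains an open subgroup of $(U^m/U^{n+1})(\bQ_p)^N$.
\end{theorem}

If the $\bar c_i$ are distinct, then $h(k)=N+1$ for $k\geq N$. Since non-torsion points of $J(K)$ have non-zero Kummer classes, we obtain the following.

\begin{corollary}\label{cor:main}
Under the same assumptions, let $x_0,\dots,x_N\in X(K)$ be points no two of which differ by a torsion class, and let the $c_i$ be the cocycles of their path torsors. Put $m=\max(N,2)$. Then for all $n\geq m$, the group $\cK_n$ contains an open subgroup of $(U^m/U^{n+1})(\bQ_p)^N$. In particular, its codimension in $U_n(\bQ_p)^N$ is bounded independently of $n$.
\end{corollary}

No linear independence is assumed here: the points may all lie in a subgroup of rank one. The hypotheses are also insensitive to finite extensions of $K$, so the corollary applies to arbitrary algebraic points.

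\begin{remark}
The effective Chabauty--Kim bounds of Betts, Corwin and Leonhardt \cite{bcl} come from a global Hilbert series in which the Mordell--Weil rank $r$ appears through a factor $(1-t)^{-r}$, counting polynomials on the Mordell--Weil group. The proof of Theorem~\ref{thm:main} shows that, for $k\geq2$, every such polynomial of degree at most $k$ really occurs in the Galois action in depth $k$.
\end{remark}

\begin{remark}
Some condition such as $\nu\neq0$ is needed. Suppose that $X$ is hyperelliptic and $x_1$ is the conjugate of $x_0$. The fundamental groups at $x_0$ and $x_1$ are then equivariantly isomorphic, so $\cK_n$ is central in $U_n$ and its codimension is unbounded.

On the other hand, the curves satisfying both genericity conditions are Zariski dense in moduli. This follows from Johnson's theorem \cite{johnson} and Serre's form of Hilbert irreducibility \cite[\S10.6]{serre}.
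\end{remark}

\begin{remark}
The closest earlier work is that of Hain and Matsumoto \cite{hm}, who show that the Ceresa cycle controls whether the Galois action on $U$ itself is as large as possible. Hain \cite{hain11} studies the Lie algebra attached to several \emph{generic} marked points, and the non-vanishing of the bracket in Lemma~\ref{lem:torelli} goes back to his work \cite{hain97,hain11}. Related large image results are due to Hoshi in genus zero \cite{hoshi}, and Eskandari and Murty study unipotent radicals of motivic Galois groups in general \cite{em}. Our argument in depth one is that of Bashmakov and Ribet \cite{ribet}. What is new, as far as we know, is the treatment of linearly \emph{dependent} points, and the integral statement in Theorem~\ref{thm:second}(2) below.
\end{remark}

\begin{remark}
These results fall short of Kim's Conjecture, and they give no new bound on the size of the Chabauty--Kim locus. Over $\bQ$, for odd primes of good reduction, that locus is now known to be finite unconditionally, by work of Zehavi \cite{zehavi}. To pass from independence of torsors to independence of their $p$-adic periods, one would need a transcendence theorem which we do not prove.
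\end{remark}

\subsection{Small genus and pro-$p$ paths}

The conditions on $g$ and $\nu$ can be traded for conditions on the points. Let $K_X$ be the canonical class, and put
\[
\alpha_i=[x_i]-\tfrac1{2g-2}K_X\in J(K)\otimes\bQ\,.
\]
Let $P^{(p)}(x_0,x_i)$ be the torsor of pro-$p$ \'etale paths from $x_0$ to $x_i$ on $X_{\overline K}$.

\begin{theorem}\label{thm:second}
Let $g\geq2$, $N\geq1$ and $x_0,\dots,x_N\in X(K)$.
\begin{enumerate}
\item Suppose that $X$ has generic monodromy at $p$ and that the $\alpha_i$ are pairwise linearly independent. Then the conclusion of Corollary~\ref{cor:main} holds.
\item Suppose that $G_K\to\GSp(T_pJ)$ is surjective for all but finitely many $p$, and that $\alpha_1,\dots,\alpha_N$ are linearly independent modulo $\bQ\alpha_0$. Then for all but finitely many $p$, the group $G_K$ acts transitively on $\prod_{i=1}^NP^{(p)}(x_0,x_i)$.
\end{enumerate}
\end{theorem}

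The second part gives an irreducibility statement for infinitely many coverings at once.

\begin{corollary}\label{cor:second}
In the situation of Theorem~\ref{thm:second}(2), there is an integer $M\geq1$ with the following property. Let $Y\to X$ be a geometrically connected finite \'etale covering whose geometric monodromy group is nilpotent of order prime to $M$. If $Y$ has a $K$-point above $x_0$, then its fibre above $x_1$ is the spectrum of a field.
\end{corollary}

We outline the proof of Theorem~\ref{thm:main}. A homothety grades the Lie algebra of the Galois image, and its part of degree one can be computed by Kummer theory. This part contains elements depending linearly on the points, together with derivations coming from $\nu$, which do not depend on the points at all. Brackets of the former produce only homogeneous polynomials. However, when $g\geq4$, brackets of the latter produce every inner derivation of degree at least two. These supply the constant terms, after which we can interpolate.

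\section{Computing the Galois action in degree one}\label{sec:one}

Choose a generator of $\bQ_p(1)$, so that the Weil pairing becomes a symplectic form $\langle\,,\rangle$ on $V$, and fix a symplectic basis $e_1,f_1,\dots,e_g,f_g$. By \cite{labute}, the graded Lie algebra $L=\bigoplus_{k\geq1}V_k$ is the free Lie algebra on $V$ modulo the relation $\sum_j[e_j,f_j]=0$. In particular, $V_{k+1}=[V,V_k]$, and $V_2$ is an irreducible representation of $\Sp(V)$.

We write $\Der^+(L)$ for the Lie algebra spanned by the derivations of positive degree. Those of degree one are described by the following standard fact.

\begin{fact}[\cite{johnson,hain97}]\label{fact:johnson}
The formula
\[
\delta_{x\wedge y\wedge z}(u)=\langle x,u\rangle[y,z]+\langle y,u\rangle[z,x]+\langle z,u\rangle[x,y]\qquad(u\in V)
\]
defines an $\Sp(V)$-equivariant isomorphism $\delta$ from $\bigwedge^3V$ onto the space of derivations of $L$ of degree one.
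\end{fact}

Put $\omega=\sum_je_j\wedge f_j$, and define $C\colon\bigwedge^3V\to V$ by
\[
C(x\wedge y\wedge z)=\langle x,y\rangle z+\langle y,z\rangle x+\langle z,x\rangle y\,.
\]
Expanding in the symplectic basis gives
\begin{equation}\label{eq:contraction}
C(v\wedge\omega)=(g-1)v\qquad\text{and}\qquad\delta_{v\wedge\omega}=-\ad(v)\,.
\end{equation}
The space of derivations of degree one is therefore $\ad(V)\oplus W$, where $W=\delta(\ker C)$. The representation $W$ vanishes if $g=2$. For $g\geq3$ it is absolutely irreducible of dimension $\binom{2g}3-2g>2g$.

Let $G^1$ be the kernel of the action of $G_K$ on $V$. For $\sigma\in G^1$, the map $u\mapsto\sigma(u)u^{-1}$ induces a derivation $\tau(\sigma)$ of $L$ of degree one. We write
\[
\tau(\sigma)=\ad\bigl(a_0(\sigma)\bigr)+\nu(\sigma)\,,
\]
which defines continuous $G_K$-equivariant homomorphisms $a_0\colon G^1\to V$ and $\nu\colon G^1\to W$. We call $\nu$ the Ceresa class. Up to a non-zero scalar, it is the restriction of the primitive part of the \'etale Abel--Jacobi class of the Ceresa cycle \cite{hm}.

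Assume from now until the appendix that $X$ has generic monodromy at $p$. Fix an element $\sigma_0\in G_K$ acting on $V$ by a scalar $\lambda$ of infinite order. By Sah's Lemma we have $\HH^1(G_K/G^1;V)=0$, so restriction embeds $\HH^1(G_K;V)$ in $\Hom_{G_K}(G^1,V)$. In the latter space we put
\[
a_i=a_0+\bar c_i\quad(0\leq i\leq N)\,,\qquad\Lambda=\textstyle\sum_i\bQ_pa_i\,.
\]
As the $a_i$ are translates of the $\bar c_i$, the function $h$ may equally be computed using the $a_i$. The next fact is used only for Theorem~\ref{thm:second}.

\begin{fact}[\cite{hr,hm}]\label{fact:canonical}
Normalise the Kummer map so that the path torsor of a point $x$ abelianises to the class of $[x]-[x_0]$. Then $a_0$ is the restriction of the Kummer class of $\alpha_0$.
\end{fact}

When $g=2$, this can be seen directly. The hyperelliptic involution acts by $-1$ on derivations of degree one, so $\tau$ vanishes when the base point is a Weierstrass point $w$, and moving the base point to $x_0$ adds the inner derivation given by the Kummer class of $[x_0]-[w]$.

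\begin{lemma}\label{lem:kummer}
Let $W_\nu=W$ if $\nu\neq0$, and $W_\nu=0$ otherwise. The image of the homomorphism
\[
G^1\to\Hom(\Lambda,V)\oplus W\,,\qquad\sigma\mapsto\bigl((a\mapsto a(\sigma)),\ \nu(\sigma)\bigr)
\]
spans $\Hom(\Lambda,V)\oplus W_\nu$.
\end{lemma}

\begin{proof}
The span is a $G_K$-subrepresentation. The representation $V$ is absolutely irreducible, and $W$ is either zero or irreducible and not isomorphic to $V$. So the span has the form $\Hom(\Lambda/\Lambda',V)\oplus W'$, with $\Lambda'\subseteq\Lambda$ and $W'\in\{0,W\}$. An element of $\Lambda'$ is a homomorphism vanishing on all of $G^1$, so $\Lambda'=0$. Likewise $W'=0$ if and only if $\nu=0$.
\end{proof}

\section{Computing the brackets}

Let $\ft\subseteq\Der^+(L)$ be the Lie subalgebra generated by $W$. Although $W$ contains no non-zero inner derivation, $\ft$ contains almost all of them.

\begin{lemma}\label{lem:torelli}
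Suppose that $g\geq4$. Then the elements $D(v)$, for $D\in W$ and $v\in V$, span $V_2$. Moreover, $\ad(V_k)\subseteq\ft$ for all $k\geq2$.
\end{lemma}

\begin{proof}
Put $\delta_1=\delta_{e_1\wedge e_2\wedge f_2}$ and $\delta_2=\delta_{e_3\wedge e_4\wedge f_4}$. By \eqref{eq:contraction}, the derivations
\[
D_1=\delta_1+\tfrac1{g-1}\ad(e_1)\,,\qquad D_2=\delta_2+\tfrac1{g-1}\ad(e_3)
\]
lie in $W$. We have $D_1(e_3)=[e_1,e_3]/(g-1)\neq0$, so the first claim follows from the irreducibility of $V_2$.

The derivation $\delta_1$ maps $V$ into the subalgebra generated by $e_1,e_2,f_2$, which is killed by $\delta_2$. The same holds with the roles reversed, so $[\delta_1,\delta_2]=0$. Since also $\delta_1(e_3)=\delta_2(e_1)=0$, we find
\[
[D_1,D_2]=\frac1{(g-1)^2}\ad\bigl([e_1,e_3]\bigr)\,.
\]
Thus $\{w\in V_2:\ad(w)\in\ft\}$ is a non-zero $\Sp(V)$-stable subspace of $V_2$, and hence is all of $V_2$.

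Now for $v\in V$ and $D\in W$ we have $[\ad(v),D]=-\ad(D(v))\in\ft$. As $W$ generates $\ft$, the Jacobi identity shows that $[\ad(v),\ft]\subseteq\ft$. The second claim follows by induction on $k$, using $V_{k+1}=[V,V_k]$.
\end{proof}

Let $\cF$ be the algebra of $\bQ_p$-valued functions on $\{0,\dots,N\}$. Let $\cF_j\subseteq\cF$ consist of the functions $i\mapsto f(a_i)$, with $f$ a homogeneous polynomial of degree $j$ on $\Lambda$, and put $\cF_{\leq k}=\cF_0+\dots+\cF_k$. Then $\dim\cF_{\leq k}=h(k)$. We consider the graded Lie algebra
\[
\mathfrak e=(\cF\otimes L)\rtimes\Der^+(L)\,,
\]
in which derivations act on the factor $L$.

\begin{proposition}\label{prop:generation}
Let $\fm\subseteq\mathfrak e$ be a Lie subalgebra containing $\cF_1\otimes V$.
\begin{enumerate}
\item We have $\cF_k\otimes V_k\subseteq\fm$ for all $k\geq1$.
\item Suppose that $g\geq4$, and that $\fm$ also contains $W$ and the elements $(1\otimes w,-\ad(w))$ for $w\in L$. Then $\cF_{\leq k}\otimes V_k\subseteq\fm$ for all $k\geq2$.
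\end{enumerate}
\end{proposition}

\begin{proof}
The first part follows from the identity
\begin{equation}\label{eq:step}
[\cF_1\otimes V,\ \cF_j\otimes V_k]=\cF_{j+1}\otimes V_{k+1}\,.
\end{equation}
For the second, we must show that $\cF_j\otimes V_k\subseteq\fm$ when $0\leq j<k$. By Lemma~\ref{lem:torelli}, $\fm$ contains $[W,\cF_1\otimes V]=\cF_1\otimes V_2$. Together with \eqref{eq:step}, this deals with $j=k-1$.

If $j\leq k-2$, then Lemma~\ref{lem:torelli} shows that $\fm$ contains $(0,\ad(w))$ for every $w\in V_{k-j}$. Adding $(1\otimes w,-\ad(w))$, we see that it contains $\cF_0\otimes V_{k-j}$. We conclude by applying \eqref{eq:step} $j$ times.
\end{proof}

\section{Proof of the main theorem}

Fix $n\geq2$, and write $\fu$ for the Lie algebra of $U_n$ and $\fu^k$ for its lower central series. The cocycle condition says that
\[
\rho(\sigma)=\bigl(c_1(\sigma),\dots,c_N(\sigma);\ \sigma\bigr)
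\]
is a homomorphism from $G_K$ to the $\bQ_p$-points of $A=U_n^N\rtimes\Aut(U_n)$. Let $A^1$ be the kernel of $A\to\mathrm{GL}(V)$, and let $\fa$ be its Lie algebra. We filter $\fa$ by the $A$-stable ideals
\[
\fa^k=(\fu^k)^N\oplus\{D\in\Der(\fu):D(\fu)\subseteq\fu^{k+1}\}\qquad(k\geq1)\,.
\]
These satisfy $[\fa^j,\fa^k]\subseteq\fa^{j+k}$. Writing $\bar L=L/\bigoplus_{k>n}V_k$, the associated graded $\gr\fa$ is a subalgebra of $\bar L^N\rtimes\Der^+(\bar L)$.

Let $\fg\subseteq\fa$ be the Lie algebra of the compact group $\rho(G^1)$. We have $\cK_n=\rho(G^1)\cap U_n(\bQ_p)^N$, so the Lie algebra of $\cK_n$ is $\fk=\fg\cap\fu^N$. We give $\fg$ and $\fk$ the induced filtrations.

\begin{lemma}\label{lem:strict}
We have $\gr\fk=\gr\fg\cap\bar L^N$.
\end{lemma}

\begin{proof}
The group $A^1$ acts trivially on $\gr\fa$, so $\rho(\sigma_0)$ acts on $\gr^k\fa$ by the scalar $\lambda^k$. These scalars are distinct. Hence the generalised eigenspaces of $\rho(\sigma_0)$ give an isomorphism $\fa\cong\gr\fa$, which carries every $\rho(\sigma_0)$-stable subspace onto its associated graded. The subspaces $\fg$, $\fu^N$ and $\fk$ are all stable.
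\end{proof}

Regard elements of $\cF\otimes L$ as tuples $(w_0,\dots,w_N)$ of elements of $L$, and define
\[
\iota\colon\mathfrak e\to\bar L^N\rtimes\Der^+(\bar L)\,,\qquad\bigl((w_i)_i,D\bigr)\mapsto\bigl((w_i-w_0)_{i\geq1},\ \ad(w_0)+D\bigr)\,.
\]
This is a homomorphism of graded Lie algebras, by the identity
\[
[w_i-w_0,w_i'-w_0']+[w_0,w_i'-w_0']-[w_0',w_i-w_0]=[w_i,w_i']-[w_0,w_0']\,.
\]

\begin{lemma}\label{lem:preimage}
The subalgebra $\fm=\iota^{-1}(\gr\fg)$ contains $\cF_1\otimes V$, the space $W_\nu$, and the elements $(1\otimes w,-\ad(w))$ for $w\in L$.
\end{lemma}

\begin{proof}
The elements $(1\otimes w,-\ad(w))$ lie in the kernel of $\iota$. The space $\gr^1\fg$ is spanned by the image of $G^1$ under the homomorphism $A^1\to\gr^1\fa$. The image of $\sigma\in G^1$ is
\[
\bigl((\bar c_i(\sigma))_{i\geq1},\ \tau(\sigma)\bigr)=\iota\bigl((a_i(\sigma))_i,\ \nu(\sigma)\bigr)\,.
\]
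By Lemma~\ref{lem:kummer}, $\fm$ therefore contains $((\phi(a_i))_i,D)$ for all $\phi\in\Hom(\Lambda,V)$ and $D\in W_\nu$. The tuples $(\phi(a_i))_i$ are exactly the elements of $\cF_1\otimes V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $2\leq k\leq n$, let $w\in V_k$, and let $f\in\cF_{\leq k}$ satisfy $f(0)=0$. By Lemma~\ref{lem:preimage} and Proposition~\ref{prop:generation}(2), we have $f\otimes w\in\fm$. Hence
\[
\iota(f\otimes w)=\bigl((f(i)w)_{i\geq1},\ 0\bigr)
\]
lies in $\gr\fg\cap\bar L^N$, and so in $\gr^k\fk$ by Lemma~\ref{lem:strict}. As $\cF_{\leq k}$ contains the constants, the admissible functions $f$ form a space of dimension $h(k)-1$. Therefore
\[
\dim\gr^k\fk\geq\bigl(h(k)-1\bigr)\dim V_k\,,
\]
and summing over $k$ gives the first assertion.

If $h(m)=N+1$, then $h(k)=N+1$ for all $k\geq m$, so $\gr^k\fk=V_k^N$ for $m\leq k\leq n$. It follows that $\fk\supseteq(\fu^m)^N$, which is the second assertion.
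\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}(1)]
By Fact~\ref{fact:canonical}, $a_i$ is the Kummer class of $\alpha_i$. The Kummer map is injective on $J(K)\otimes\bQ_p$, so the $a_i$ are pairwise linearly independent.

Fix $i\geq1$. For each $j\neq i$, choose a linear form on $\Lambda$ which vanishes at $a_j$ and not at $a_i$. Multiplying these $N$ forms, with repetitions if necessary, shows that the indicator function of $i$ lies in $\cF_k$ for all $k\geq N$. The preceding proof now applies, with Proposition~\ref{prop:generation}(1) in place of~(2), and gives $\gr^k\fk=V_k^N$ for $N\leq k\leq n$.
\end{proof}

\appendix

\section{Transitivity on pro-$p$ paths}

We now prove Theorem~\ref{thm:second}(2), keeping its hypotheses throughout. Let $\pi$ be the pro-$p$ fundamental group of $(X_{\overline K},x_0)$, with closed lower central series $\pi^k$, and put $T=\pi/\pi^2=T_pJ$. The quotients $\pi^k/\pi^{k+1}$ are torsion-free \cite{labute}.

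A choice of path identifies $P^{(p)}(x_0,x_i)$ with $\pi$, and the Galois action becomes $\gamma\mapsto c_i(\sigma)\sigma(\gamma)$ for a cocycle $c_i\colon G_K\to\pi$. Let $H\subseteq G^1$ be the kernel of $\tau$, that is, the subgroup of $G_K$ acting trivially on $\pi/\pi^3$.

\begin{lemma}\label{lem:integral}
For all but finitely many $p$, the homomorphism $(\bar c_i)_{i\geq1}\colon H\to T^N$ is surjective.
\end{lemma}

\begin{proof}
Consider the points $[x_i]-[x_0]$ for $1\leq i\leq N$, together with $(2g-2)[x_0]-K_X$ if this is not torsion. These points, $N'$ in number, are linearly independent, so they remain independent in $J(K)/p$ for large $p$. Let $\kappa\colon G^1\to T^{N'}$ be their joint Kummer map.

For large $p$, the image of $G_K$ in $\GSp(T)$ contains $-1$, so $\HH^1(G_K;T/p)$ injects into $\Hom(G^1,T/p)$ by Sah's Lemma. As $T/p$ is absolutely irreducible, the argument of Lemma~\ref{lem:kummer} shows that $\kappa$ is surjective modulo $p$. Hence $\kappa$ is surjective.

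The $G_K$-module $T^{N'}/\kappa(\ker\nu)$ is a quotient of $\nu(G^1)$, which is either zero or a stable lattice in $W$. If $W\neq0$ and $p$ is large, then the reduction of such a lattice is an irreducible representation of $\Sp_{2g}(\bF_p)$ of dimension greater than $2g$. So it has no composition factor in common with $T/p$. In all cases, therefore, $\kappa(\ker\nu)=T^{N'}$.

Finally, by Fact~\ref{fact:canonical}, $H$ consists of those elements of $\ker\nu$ on which the Kummer class of $(2g-2)[x_0]-K_X$ vanishes. The lemma follows.
\end{proof}

We use the convention $[u,v]=uvu^{-1}v^{-1}$.

\begin{lemma}\label{lem:commutator}
Let $\sigma_1,\dots,\sigma_k\in H$ and $\sigma=[\sigma_1,[\sigma_2,[\dots,\sigma_k]]]$. Then $\sigma$ acts trivially on $\pi/\pi^{k+1}$, and
\[
c_i(\sigma)\equiv[c_i(\sigma_1),[c_i(\sigma_2),[\dots,c_i(\sigma_k)]]]\pmod{\pi^{k+1}}\,.
\]
\end{lemma}

\begin{proof}
We work in $\pi\rtimes G_K$, and write $H^l$ for the lower central series of $H$. We have $[H,\pi]\subseteq\pi^3$, so the three subgroups lemma gives $[H^l,\pi^j]\subseteq\pi^{j+2l}$ for all $j,l\geq1$. This proves the first claim.

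We prove the second by induction, the case $k=1$ being trivial. Write $\sigma=[\sigma_1,\sigma']$, and put $u=c_i(\sigma_1)$ and $w=c_i(\sigma')\in\pi^{k-1}$. Modulo $\pi^{k+1}$, the group $H$ commutes with $\pi^{k-1}$, and $H^{k-1}$ commutes with $\pi$. Since $\sigma\mapsto c_i(\sigma)\sigma$ is a homomorphism, we obtain
\[
c_i(\sigma)\sigma=[u\sigma_1,w\sigma']\equiv[u,w][\sigma_1,\sigma']=[u,w]\sigma\pmod{\pi^{k+1}}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}(2)]
Let $p$ be as in Lemma~\ref{lem:integral}. Given an index $i$ and elements $v_1,\dots,v_k\in T$, choose $\sigma_j\in H$ whose image in $T^N$ is $v_j$ in position $i$ and zero elsewhere. By Lemma~\ref{lem:commutator}, their iterated commutator acts on $(\pi/\pi^{k+1})^N$ by translating the $i$th coordinate by $[v_1,[\dots,v_k]]$ and fixing the others.

Such brackets generate the abelian group $\pi^k/\pi^{k+1}$. So each fibre of $(\pi/\pi^{k+1})^N\to(\pi/\pi^k)^N$ lies in a single orbit, and by induction the action on $(\pi/\pi^{k+1})^N$ is transitive for every $k$. Every orbit in $\pi^N$ is therefore dense. Orbits are also compact, so there is only one.
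\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:second}]
Let $M$ be the product of the primes excluded in Theorem~\ref{thm:second}(2), and let $y\in Y(K)$ lie above $x_0$. Transporting $y$ along paths gives a continuous $G_K$-equivariant surjection
\[
\prod_pP^{(p)}(x_0,x_1)\to Y_{x_1}(\overline K)\,,
\]
where $p$ runs over the primes dividing the order of the geometric monodromy group. This map factors through a product of finite $G_K$-equivariant quotients of the torsors $P^{(p)}(x_0,x_1)$. These quotients are transitive $G_K$-sets of pairwise coprime cardinalities, so their product is transitive. Hence so is $Y_{x_1}(\overline K)$.
\end{proof}

\end{document}
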